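\documentclass[reqno,12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dirr}{\delta_{\mathrm{irr}}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Pointed curves of genus 13 and 14]{On the Kodaira dimension of the moduli spaces of pointed curves of genus 13 and 14}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\M_{13,8}$ and $\M_{14,9}$ are of general type, and that so are their quotients by any group of permutations of the marked points. Previously $\M_{13,n}$ was known to be of general type for $n\geq 9$, and $\M_{14,n}$ for $n\geq 10$. The proof uses effective divisors obtained by comparing the cokernels of the multiplication maps of several projections of a canonical curve.
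\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the moduli space $\M_{g,n}$ of stable $n$-pointed complex curves of genus $g$, and with its quotients $\M_{g,n}/G$ by subgroups $G\subset S_n$ permuting the marked points. The quotient by the full symmetric group is the universal symmetric product $\Cb_{g,n}$.

By the work of Harris, Mumford and Eisenbud \cite{hm,eh}, the space $\M_g$ is of general type for $g\geq 24$. This was extended to $g=22,23$ in \cite{fjp2}, and to $g=19,20,21$ in the recent preprint \cite{na}. In smaller genus one asks how many marked points are needed to reach general type. Logan \cite{lo} gave a bound for every $g\geq4$, and Farkas \cite{fa} improved several of these bounds. Kadik\"oyl\"u \cite{ka} added the cases $(g,n)=(12,10),(16,8),(17,8)$, and Farkas, Jensen and Payne \cite{fjp} the case $(13,9)$.

Dividing by a group makes general type harder to achieve, because the quotient map may ramify where two marked points collide. Indeed $\Cb_{g,n}$ is uniruled for all $n>g$. The spaces $\Cb_{g,n}$ were studied by Farkas and Verra \cite{fv}, and other quotients by Schwarz \cite{sch1,sch2}.

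We settle the next open case in each of the genera $13$ and $14$.

\begin{theorem}\label{main}
For $g\in\{13,14\}$ and $n\geq g-5$, the moduli space $\M_{g,n}$ is of general type.
\end{theorem}

In the two new cases the result survives every quotient.

\begin{theorem}\label{quot}
For $(g,n)=(13,8)$ or $(14,9)$ and any subgroup $G\subset S_n$, the space $\M_{g,n}/G$ is of general type.
\end{theorem}

For comparison we recall what was known in these genera.
$$
\begin{array}{c|c|c|c}
g&\text{uniruled}&\text{general type, previously}&\text{Theorem \ref{main}}\\ \hline
13& n\leq4\ \text{\cite{ab}}& n\geq 9\ \text{\cite{fjp}}& n\geq 8\\
14& n\leq3\ \text{\cite{ab}}& n\geq 10\ \text{\cite{lo,fa}}& n\geq 9
\end{array}
$$

The proofs need new effective divisors. For a line bundle $L$ on a curve, let
$$\mu(L):\Sym^2H^0(L)\to H^0(L^2)$$
be the multiplication map and $Q(L)$ its cokernel. When source and target have the same dimension, the degeneracy locus of $\mu(L)$ is expected to be a divisor. This construction is due to Farkas \cite{fa}, and Kadik\"oyl\"u \cite{ka} applied it to $L=K_C(-p_1-\dots-p_n)$. For these line bundles the dimensions agree in genus $5,8,12,17,\dots$, but not in genus $13$ or $14$. We shall instead use several multiplication maps at once. With $L_j=L(p_j)$ there are commutative diagrams
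$$
\begin{CD}
\Sym^2H^0(L)@>>>H^0(L^2)@>>>Q(L)@>>>0\\
@VVV@VVV@VVV\\
\Sym^2H^0(L_j)@>>>H^0(L_j^2)@>>>Q(L_j)@>>>0.
\end{CD}
$$
For $n=g-5$ the expected dimensions of $Q(L)$ and $Q(L_j)$ are $g-8$ and $g-12$. Thus
\begin{equation}\label{gnm}
g-8=m(g-12)\qquad\text{for }(g,n,m)=(13,8,5)\text{ and }(14,9,3).
\end{equation}

\begin{theorem}\label{split}
Let $(g,n,m)$ be as in \eqref{gnm} and let $(C,p_1,\dots,p_n)$ be a general pointed curve of genus $g$. Then $\mu(L)$ and $\mu(L_1),\dots,\mu(L_m)$ are injective, and the natural map
$$Q(L)\longrightarrow Q(L_1)\oplus\dots\oplus Q(L_m)$$
is an isomorphism.
\end{theorem}

The failure of this statement defines our divisors. In genus $13$ we combine the resulting class with a divisor from \cite{fjp}. In genus $14$ we need a second divisor, built from the pencils of degree $8$. We do not know whether Theorem \ref{main} is sharp: our results say nothing about $5\leq n\leq7$ in genus $13$, or about $4\leq n\leq 8$ in genus $14$.

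The paper is organized as follows. Section \ref{s:split} proves Theorem \ref{split}. Section \ref{s:crit} gives a sufficient condition for $\Cb_{g,n}$ to be of general type, and Section \ref{s:div} computes the classes of the new divisors. Section \ref{s:13} reduces the main theorems to linear inequalities and solves them in genus $13$. The additional computations for genus $14$ are in Section \ref{s:14}.

\section{Proof of Theorem \ref{split}}\label{s:split}

We degenerate the projected curve to a canonical curve of genus $5$ with $n$ secant lines. Attaching secant lines is a classical device in maximal rank problems, see e.g.\ \cite{be}. We then let the endpoints of the secants come together according to a suitable graph.

Let $B\subset\PP^4$ be a smooth complete intersection of three quadrics, and let $I=\ker\mu(K_B)$, so that $\dim I=3$. We regard a quadric $q$ as a symmetric section on $B\times B$ and write $q(a,b)$ for its value, after trivializing $K_B$ at $a$ and $b$. A quadric $q\in I$ contains the secant line through $a$ and $b$ if and only if $q(a,b)=0$. No nonzero $q\in I$ is singular at a point of $B$, so
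\begin{equation}\label{nonsing}
q(a,\cdot)\not\equiv0\qquad\text{for all }a\in B\text{ and }0\neq q\in I.
\end{equation}

Take $2n$ distinct points $a_1,b_1,\dots,a_n,b_n\in B$ and put $I_j=\ker\mu(K_B(a_j+b_j))$. Let $u_j$ be a differential whose only poles are simple poles at $a_j,b_j$, with residues $1,-1$. Comparing pole orders shows that every $q\in I_j$ has the form
\begin{equation}\label{form}
q=u_j\cdot y+q',\qquad y\in H^0(K_B(-a_j-b_j)),\quad q'\in\Sym^2H^0(K_B).
\end{equation}
Every such $y$ occurs, because $u_jy$ is holomorphic and $\mu(K_B)$ is surjective. Hence there is an exact sequence
\begin{equation}\label{seq}
0\to I\to I_j\xrightarrow{\,q\mapsto y\,}H^0(K_B(-a_j-b_j))\to0,
\end{equation}
and $\dim I_j=6$.

The rule $\ell_i(q)=q(a_i,b_i)$ defines a linear form on $I$, and also on $I_j$ for $j\neq i$. Consider the spaces of relations
\begin{align*}
\Lambda&=\Big\{r\in\C^n:\ \sum_i r_i\ell_i=0\text{ on }I\Big\},\\
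\Lambda_j&=\Big\{r\in\C^n:\ r_j=0,\ \sum_{i\neq j}r_i\ell_i=0\text{ on }I_j\Big\}\subset\Lambda .
\end{align*}

\begin{proposition}\label{secants}
The points $a_i,b_i$ can be chosen so that, for each $j\leq m$, the forms $\ell_i$ with $i\neq j$ span $I_j^\vee$, and so that $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_m$.
\end{proposition}

Let $\Gamma$ be a graph with edges $1,\dots,n$, without loops, multiple edges or triangles. Assume that each edge $j\leq m$ meets exactly three other edges, and let $N_j$ be the set of the $n-4$ edges disjoint from it. Place the vertices of $\Gamma$ at general points of $B$. Evaluation at the two endpoints of the edge $i$ gives a form $\bar\ell_i\in I^\vee$. Let $\bar\Lambda_j\subset\C^n$ be the space of relations among the $\bar\ell_i$ which are supported on $N_j$.

\begin{lemma}\label{graph}
\textup{(a)} Any three of the $\bar\ell_i$ are linearly independent. In particular $\dim\bar\Lambda_j=n-7=g-12$, and a nonzero relation has at least four nonzero coordinates.

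\textup{(b)} If the sum of $\bar\Lambda_1,\dots,\bar\Lambda_m$ is direct, then Proposition \ref{secants} holds.
\end{lemma}

\begin{proof}
(a) Three edges form a forest. They can therefore be ordered so that each has an endpoint lying on no earlier edge. That endpoint may be chosen generally, and by \eqref{nonsing} the edge then imposes a new condition on $I$.

(b) Trivialize $K_B$ near each vertex. Let $a_i,b_i$ tend to the two endpoints of the edge $i$, for all $i$ at once, keeping the $2n$ points distinct. Fix $j\leq m$. The limits of $a_j$ and $b_j$ are distinct, so $u_j$ can be chosen to converge, and the spaces in \eqref{seq} form vector bundles near the limit. For $i\in N_j$, the form $\ell_i$ on $I_j$ converges to an extension of $\bar\ell_i$.

Now let $i$ be one of the three edges meeting $j$. Write $\{a_i,b_i\}=\{c_i,d_i\}$, where $c_i$ tends to an endpoint of the edge $j$ and $d_i$ tends to a vertex $\bar d_i$. By \eqref{form},
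$$\ell_i(q)=\tfrac12\big(u_j(c_i)\,y(d_i)+u_j(d_i)\,y(c_i)\big)+q'(c_i,d_i).$$
Here $u_j(c_i)\to\infty$, while all other factors stay bounded. Hence the rescaled form $2\ell_i/u_j(c_i)$ converges to $q\mapsto y(\bar d_i)$.

By our assumptions on $\Gamma$, the three vertices $\bar d_i$ and the endpoints of $j$ are five distinct general points of $B$. So these three limit forms are a basis of $(I_j/I)^\vee$. By (a), the limits of the $\ell_i$ with $i\in N_j$ restrict to a spanning set of $I^\vee$. Thus all $n-1$ limit forms together span $I_j^\vee$. It follows that near the limit the $\ell_i$ with $i\ne j$ span $I_j^\vee$, and that the space of relations among the rescaled forms converges to the space of relations among the limit forms.

The latter space projects isomorphically onto $\bar\Lambda_j$ when we discard the coordinates of the three edges meeting $j$. Undoing the rescaling multiplies exactly these three coordinates by $2/u_j(c_i)$, which tends to $0$. Therefore $\Lambda_j$ has a basis converging to a basis of $\bar\Lambda_j$. So the sum of the $\Lambda_j$ is direct near the limit. Its dimension is $m(g-12)=n-3=\dim\Lambda$.
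\end{proof}

\begin{proof}[Proof of Proposition \ref{secants}]
For $g=14$ we use the tree
$$
\begin{array}{c|ccccccccc}
\text{edge}&1&2&3&4&5&6&7&8&9\\ \hline
\text{endpoints}&v_0v_1&v_0v_2&v_3v_7&v_1v_3&v_1v_4&v_2v_5&v_2v_6&v_7v_8&v_7v_9
\end{array}
$$
for which
$$N_1=\{3,6,7,8,9\},\qquad N_2=\{3,4,5,8,9\},\qquad N_3=\{1,2,5,6,7\}.$$
Suppose that $r^1+r^2+r^3=0$ with $r^j\in\bar\Lambda_j$. The edges $1,2$ occur only in $N_3$. So $r^3$ is supported on $\{5,6,7\}$ and vanishes by Lemma \ref{graph}(a). Since $4,5\notin N_1$, the same argument gives $r^2=0$. Hence the sum is direct, and Lemma \ref{graph}(b) applies.

For $g=13$ we use the graph
$$
\begin{array}{c|cccccccc}
\text{edge}&1&2&3&4&5&6&7&8\\ \hline
\text{endpoints}&v_0v_2&v_0v_3&v_1v_2&v_1v_3&v_4v_5&v_0v_4&v_1v_5&v_4v_6
\end{array}
$$
whose cycles have length $4$ or $5$. Here
\begin{gather*}
N_1=\{4,5,7,8\},\qquad N_2=\{3,5,7,8\},\qquad N_3=\{2,5,6,8\},\\
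N_4=\{1,5,6,8\},\qquad N_5=\{1,2,3,4\}.
\end{gather*}
Each $\bar\Lambda_j$ is spanned by a vector $r^j$ whose support is exactly $N_j$. The first four coordinates show that $r^1,\dots,r^4$ are independent. Suppose that $r^5=\sum_{j\leq4}x_jr^j$. Then the relation $x_3r^3+x_4r^4$ agrees with $r^5$ in the coordinates $1$, $2$ and $6$. Consequently
$$z:=r^5_1\bar\ell_1+r^5_2\bar\ell_2\in\langle\bar\ell_5,\bar\ell_8\rangle .$$
By Lemma \ref{graph}(a) the forms $z$ and $\bar\ell_5$ are independent, so $\bar\ell_8\in\langle z,\bar\ell_5\rangle$. This plane in $I^\vee$ does not depend on the position of $v_6$. A nonzero $q\in I$ annihilated by it therefore satisfies $q(v_4,v_6)=0$ for general $v_6$, contradicting \eqref{nonsing}. So the sum is direct in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Choose the $a_i,b_i$ as in Proposition \ref{secants}. Attach to $B$ smooth rational curves $R_i$ joining $a_i$ to $b_i$, and mark a point $p_i$ on each $R_i$. This gives a stable pointed curve $Y$ of genus $5+n=g$. Take a smoothing $\pi$ of this pointed curve over a disc, with smooth total space, and set
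$$\cL=\omega_\pi\Big(-\sum_{i=1}^n(p_i+R_i)\Big),\qquad \cL_j=\cL(p_j+R_j).$$
On the smooth fibres these restrict to $L$ and $L_j$. We use the same letters for their restrictions to $Y$.

On $Y$, the bundle $L$ restricts to $K_B$ on $B$ and has degree $1$ on every $R_i$. The bundle $L_j$ restricts to the dualizing sheaf of the genus $6$ curve $B_j=B\cup R_j$, and has degree $1$ on $R_i$ for $i\neq j$. Hence
$$H^0(L)=H^0(K_B),\qquad H^0(L_j)=H^0(\omega_{B_j})=H^0(K_B(a_j+b_j)),$$
and there are exact sequences
\begin{gather*}
0\to\C^n\to H^0(L^2)\to H^0(K_B^2)\to0,\\
0\to\C^{n-1}\to H^0(L_j^2)\to H^0(\omega_{B_j}^2)\to0 .
\end{gather*}
The $i$-th summand on the left consists of the sections of $\cO_{R_i}(2)$ vanishing at both nodes. The spaces $H^0(L)$, $H^0(L_j)$, $H^0(L^2)$, $H^0(L_j^2)$ have dimensions $5$, $6$, $g+7$, $g+9$. These are the smallest values possible on a smooth fibre, so all four direct images commute with base change.

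Both $\mu(K_B)$ and $\mu(\omega_{B_j})$ are surjective, the latter because $21-\dim I_j=15$. By the snake lemma, $\mu(L)$ and $\mu(L_j)$ on $Y$ have the same kernels and cokernels as
$$(\ell_i)_i:I\to\C^n\qquad\text{and}\qquad(\ell_i)_{i\neq j}:I_j\to\C^{n-1}.$$
By Proposition \ref{secants} these maps are injective for $j\leq m$. Moreover $Q(L)^\vee=\Lambda$ and $Q(L_j)^\vee=\Lambda_j$. The inclusion $\cL\to\cL_j$ vanishes on $R_j$ and is an isomorphism along the other $R_i$. It therefore induces the projection $\C^n\to\C^{n-1}$, and dually the inclusion $\Lambda_j\subset\Lambda$. So $Q(L)\to\bigoplus_{j\leq m}Q(L_j)$ is an isomorphism on $Y$.

Since the multiplication maps are injective on $Y$, their cokernels are vector bundles near the origin of the disc. Thus the theorem holds for the nearby smooth fibres, and by openness for the general pointed curve.
\end{proof}

\section{Moduli spaces of pointed curves}\label{s:crit}

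In this section we derive a condition for $\Cb_{g,n}$ to be of general type which involves only four divisor classes. Throughout, $g\in\{13,14\}$ and $n\leq9$. Divisor classes are taken on the moduli stacks and have rational coefficients. A class is called effective if a positive multiple of it is the class of an effective divisor.

On $\M_{g,n}$ we have the Hodge class $\lambda$, the cotangent classes $\psi_i$ with sum $\psi$, and the boundary classes $\dirr$ and $\delta_{i,S}$ for $0\leq i\leq g/2$. The general curve in the divisor $\Delta_{i,S}$ has a component of genus $i$ carrying the points labelled by $S$. Let $\delta$ be the sum of all boundary classes. The canonical class of $\Cb_{g,n}$ pulls back to
\begin{equation}\label{K}
K=13\lambda+\psi-2\delta-\delta_{1,\emptyset}-\sum_{|S|=2}\delta_{0,S},
\end{equation}
where the last sum is the ramification divisor of the quotient map, see \cite{fv}. We use two further results of Farkas and Verra. First, for $g\geq4$ every pluricanonical form on the smooth locus of $\Cb_{g,n}$ extends to any resolution \cite[Theorem 1.1]{fv}. Second, $\psi$ is big and nef; see \cite[Proposition 3.2]{sch1}. As in \cite[Section 3]{sch1}, it follows that $\Cb_{g,n}$ is of general type whenever $K-\epsilon\psi$ is effective for some $\epsilon>0$.

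We first show that the classes $\delta_{i,S}$ with $i\geq1$ can be ignored. The idea of bounding boundary coefficients by pencils on surfaces is taken from \cite{fp}.

\begin{lemma}\label{boundary}
Suppose that
$$K=\epsilon\psi+E+\sum_{i\geq1,\,S}\beta_{i,S}\,\delta_{i,S},$$
where $\epsilon>0$ and $E$ is an effective $\mathbb Q$-divisor containing no $\Delta_{i,S}$ with $i\geq1$. Then all $\beta_{i,S}$ are nonnegative.
\end{lemma}

\begin{proof}
Put $s=|S|\leq9$. The general curve $C$ of genus $i\leq7$ has a plane model of degree $d$ with $\nu$ nodes in general position \cite{as}, where $d$ and $\nu$ are listed below. We regard $C$ as a curve on the blow-up of the plane at the nodes.
$$
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
(d,\nu)&(3,0)&(4,1)&(4,0)&(5,2)&(6,5)&(6,4)&(7,8)\\
\dim|C|&9&11&14&14&12&15&11\\
R\cdot\dirr&12&20&27&34&40&47&52\\
k_i&9&12&13&14&13&14&11
\end{array}
$$
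These linear systems on del Pezzo surfaces are very ample \cite{dr}, and the embedded surfaces are neither scrolls nor the Veronese surface. Their hyperplane sections are therefore $2$-connected \cite{vdv}. So all members of a general pencil in $|C|$ are irreducible with at most one node.

Assume first that $i\geq2$ or $s\leq7$. Then $s+1\leq\dim|C|-1$, so a general pencil has $s+1$ general points among its base points. Mark $s$ of them by $S$. At the remaining one attach a fixed general curve of genus $g-i$ carrying the other marked points. The resulting curves $R$ sweep out a dense subset of $\Delta_{i,S}$, so $R\cdot E\geq0$. We have
$$R\cdot\lambda=i,\quad R\cdot\psi=s,\quad R\cdot\delta_{i,S}=-1,\quad R\cdot\dirr=3+\nu+C^2+4(i-1),$$
and $R$ has degree zero on the other boundary classes. By \eqref{K} we get $R\cdot K=s-k_i$, except that $R\cdot K=-8$ for $(i,s)=(1,0)$. Hence $\beta_{i,S}\geq-R\cdot K\geq0$. For $(i,s)=(1,7)$ this gives $\beta_{1,S}\geq2$.

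It remains to treat $i=1$ and $s=8,9$. Fix a general elliptic curve with $s$ general marked points, and let the point of attachment move on it. The resulting curves $R'$ again sweep out a dense subset of $\Delta_{1,S}$. Their nonzero intersection numbers are
$$R'\cdot\psi=s,\qquad R'\cdot\delta_{1,S}=-s,\qquad R'\cdot\delta_{1,S\setminus\{j\}}=1\quad(j\in S).$$
Thus $s=R'\cdot K\geq-s\beta_{1,S}+\sum_{j\in S}\beta_{1,S\setminus\{j\}}$. This gives $\beta_{1,S}\geq1$ for $s=8$, and then $\beta_{1,S}\geq0$ for $s=9$.
\end{proof}

Let $\X_{g,n}$ be the smooth stack of tuples $(C,p_1,\dots,p_n)$, where $C$ is an irreducible stable curve of genus $g$ with at most one node, and the $p_i$ are smooth points which may coincide. Let $\pi$ be its universal curve. Put $\omega_i=p_i^*c_1(\omega_\pi)$, let $\tau_{ij}$ be the class of the divisor $p_i=p_j$, and write
$$\omega=\sum_i\omega_i,\qquad\tau=\sum_{i<j}\tau_{ij}.$$

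\begin{proposition}\label{criterion}
Suppose that $13\lambda-2\dirr+c\,\omega-e\,\tau$ is effective on $\X_{g,n}$, where $0\leq c<1$ and $2c+e\geq3$. Then $\Cb_{g,n}$ is of general type.
\end{proposition}

\begin{proof}
Contracting rational tails defines a dominant morphism to $\X_{g,n}$ from an open subset of $\M_{g,n}$. In codimension one, the complement of this subset consists of the $\Delta_{i,S}$ with $i\geq1$. The classes $\omega_i$ and $\tau_{ij}$ pull back to $\psi_i-\sum_{S\ni i}\delta_{0,S}$ and $\sum_{S\ni i,j}\delta_{0,S}$. So the given class pulls back to
$$13\lambda-2\dirr+c\,\psi-\sum_{|S|\geq2}\Big(c\,|S|+e\binom{|S|}{2}\Big)\delta_{0,S}.$$
Every coefficient in the sum is at least $2c+e\geq3$. Hence $K-(1-c)\psi$ is effective on the open subset. Taking closures and applying Lemma \ref{boundary}, we see that it is effective on $\M_{g,n}$.
\end{proof}

\section{Effective $S_n$-invariant divisors}\label{s:div}

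We now turn Theorem \ref{split} into a divisor class. For a line bundle $\cL$ on the universal curve, Grothendieck--Riemann--Roch and Mumford's relation give
\begin{equation}\label{grr}
c_1(R\pi_*\cL)=\lambda+\tfrac12\pi_*\big(\cL\cdot(\cL-\omega_\pi)\big),\qquad \pi_*(\omega_\pi\cdot\omega_\pi)=12\lambda-\dirr .
\end{equation}

\begin{proposition}\label{classes}
The following classes are effective:
\begin{align*}
\mathfrak Q_{13}&=23\lambda-4\dirr+\tfrac{31}{4}\,\omega-\tfrac{37}{4}\,\tau&&\text{on }\X_{13,8},\\
\mathfrak Q_{14}&=11\lambda-2\dirr+\tfrac{13}{3}\,\omega-5\,\tau&&\text{on }\X_{14,9}.
\end{align*}
\end{proposition}

\begin{proof}
Put $D=p_1+\dots+p_n$. The locus $h^0(\cO_C(D))\geq2$ is a proper subset of every fibre of $\X_{g,n}\to\X_{g,0}$, and it has codimension $g-n+1=6$ in the general fibre. It thus contains no divisor, and we remove it. Let $\cL=\omega_\pi(-D)$ and $\cL_j=\cL(p_j)$. Then
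$$V=\pi_*\cL,\qquad V_j=\pi_*\cL_j,\qquad F=\pi_*\cL^2,\qquad F_j=\pi_*\cL_j^2$$
are vector bundles of ranks $5$, $6$, $g+7$, $g+9$. Also $V$ is a subbundle of $V_j$, and $R^1\pi_*\cL\cong R^1\pi_*\cL_j\cong\cO$.

Embed $\Sym^2V$ as a subbundle of $F\oplus\bigoplus_{j\leq m}\Sym^2V_j$ by $q\mapsto(\mu(q),q,\dots,q)$, and consider
$$\Phi:\Big(F\oplus\bigoplus_{j\leq m}\Sym^2V_j\Big)\Big/\Sym^2V\longrightarrow\bigoplus_{j\leq m}F_j,\qquad (f,(q_j))\mapsto\big(f-\mu(q_j)\big)_j .$$
By \eqref{gnm}, both sides have the same rank. Suppose that $(f,(q_j))$ lies in the kernel at a general point. Then $f$ maps to zero in every $Q(L_j)$. Theorem \ref{split} gives first $f=\mu(q)$ for some $q\in\Sym^2H^0(L)$, and then $q_j=q$ for all $j$. So $\det\Phi\neq0$, and the class
$$\sum_{j\leq m}\big(c_1(F_j)-7c_1(V_j)\big)-\big(c_1(F)-6c_1(V)\big)$$
is effective.

We have $\pi_*(D\cdot\omega_\pi)=\omega$ and $\pi_*(D\cdot D)=2\tau-\omega$. Hence \eqref{grr} yields
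$$c_1(V)=\lambda-\omega+\tau,\qquad c_1(F)=13\lambda-\dirr-5\omega+4\tau .$$
The same formulas hold for $V_j$ and $F_j$, with $\omega,\tau$ replaced by the sums $\omega^{(j)},\tau^{(j)}$ which omit the index $j$. The class of $\det\Phi$ is therefore
$$\sum_{j\leq m}\big(6\lambda-\dirr+2\omega^{(j)}-3\tau^{(j)}\big)-\big(7\lambda-\dirr+\omega-2\tau\big).$$
Averaging over $S_n$ replaces $\omega^{(j)}$ by $\frac{n-1}{n}\omega$ and $\tau^{(j)}$ by $\frac{n-2}{n}\tau$. For $(n,m)=(8,5)$ and $(9,3)$ we obtain the stated classes.
\end{proof}

We also need the following result of Farkas, Jensen and Payne \cite[Theorems 1.3--1.5]{fjp}.

\begin{theorem}\label{fjp}
On a general curve $C$ of genus $13$, the map $\mu(L)$ is surjective for every $L\in W^5_{16}(C)$. The locus where this fails supports an effective divisor whose class on $\X_{13,0}$ is a positive multiple of
$$\mathfrak D_{13}=5059\lambda-749\dirr .$$
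\end{theorem}

\section{Proof of Theorems \ref{main} and \ref{quot}: Reduction to linear inequalities}\label{s:13}

It suffices to show that $\Cb_{13,8}$ and $\Cb_{14,9}$ are of general type. Indeed, each $\M_{g,n}/G$ is a finite cover of $\Cb_{g,n}$, which gives Theorem \ref{quot}. The general fibre of $\M_{g,n+1}\to\M_{g,n}$ is a curve of genus at least $2$. So Theorem \ref{main} follows by induction on $n$ from the subadditivity of the Kodaira dimension for families of curves \cite{vi}.

We look for an effective class $\mathfrak D_g=a\lambda-b\,\dirr+c'\omega$ and for $x,y\geq0$ such that $x\mathfrak Q_g+y\mathfrak D_g$ satisfies the hypothesis of Proposition \ref{criterion}. In genus $13$ we take the pull-back of the class in Theorem \ref{fjp}. The conditions become
\begin{align*}
(\lambda):&& 23x+5059y&=13,\\
(\dirr):&& 4x+749y&=2,\\
(c<1):&& \tfrac{31}{4}x&<1,\\
(2c+e\geq3):&& \tfrac{99}{4}x&\geq3 .
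\end{align*}
The two equations give $x=\frac{127}{1003}$ and $y=\frac{2}{1003}$. Then
$$c=\frac{3937}{4012}<1,\qquad 2c+e=\frac{12573}{4012}>3 .$$
Hence $\Cb_{13,8}$ is of general type.

\section{Proof of Theorems \ref{main} and \ref{quot}: Special computations in genus 14}\label{s:14}

In genus $14$, taking for $\mathfrak D_{14}$ the Brill--Noether class $34\lambda-5\dirr$ of \cite{eh} leads to $c=1$ exactly. So we need a better divisor. A general curve $C$ of genus $14$ has finitely many pencils $A$ of degree $8$. For $p\in C$, the multiplication map of $K_C\otimes A^{-1}(-p)$ is a map between spaces of dimension $21$, and we use its degeneracy locus.

\begin{proposition}\label{pencil}
The class $237\lambda-35\dirr+14\,\omega_1$ is effective on $\X_{14,1}$.
\end{proposition}

We begin with the non-degeneracy of the map. This is closely related to Verra's description \cite{ve} of $C\subset\PP^6$ as a component of an intersection of five quadrics, but we give a direct proof. Recall that the space of pairs $(C,A)$, with $C$ smooth of genus $14$ and $A$ a pencil of degree $8$, is irreducible and generically finite over $\mathcal M_{14}$, and that the locus of curves with a $\mathfrak g^1_7$ has codimension $2$; see \cite[Chapter XXI]{acg}.

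\begin{lemma}\label{nondeg}
For general $(C,A,p)$, the map $\mu(K_C\otimes A^{-1}(-p))$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $B$ be a general curve of genus $13$ and let $f:B\to\PP^1$ be given by a pencil $A_0$ of degree $8$. Put $L_0=K_B\otimes A_0^{-1}\in W^5_{16}(B)$. By Theorem \ref{fjp}, the kernel of $\mu(L_0)$ is spanned by a single quadric $q$. The Gieseker--Petri theorem gives $H^0(L_0\otimes A_0^{-1})=0$, so the eight points of a general fibre of $f$ span $\PP^5$. Since $q\neq0$, two distinct points $a,b$ of this fibre satisfy $q(a,b)\neq0$.

The map $f$ descends to the nodal curve $B/(a\sim b)$. Near the node it is the double cover $w^2=z^2$ of a disc with coordinate $z$. Deform this piece to $w^2=z^2-t^2$, leaving the rest of the cover unchanged. For small $t\neq0$ we obtain smooth curves of genus $14$ with a pencil of degree $8$. Resolving the singular point of the total space gives a family $\pi$ with special fibre $B\cup R$, where $R$ is a rational $(-2)$-curve joining $a$ to $b$.

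Choose a section $p$ meeting $R$. The line bundle $\omega_\pi\otimes f^*\cO(-1)(-p-R)$ restricts to $L_0$ on $B$ and has degree $1$ on $R$. Its space of sections on $B\cup R$ is $H^0(L_0)$, of dimension $6$, and it maps $R$ to the secant line through $a$ and $b$. As $q(a,b)\neq0$, its multiplication map on $B\cup R$ is injective. The same holds on the nearby fibres, and the lemma follows by irreducibility.
\end{proof}

Let $\X^\circ\subset\X_{14,0}$ be the open substack of curves with the following properties:
\begin{itemize}
\item there is no torsion-free sheaf of rank $1$ and degree $7$ with $h^0\geq2$;
\item there are only finitely many such sheaves of degree $8$, and they are locally free.
\end{itemize}
The sheaves of degree $8$ then have $h^0=2$ and are globally generated. The complement of $\X^\circ$ has codimension at least $2$. For smooth curves this follows from the facts recalled above. The general nodal curve also lies in $\X^\circ$: its normalization is a general curve of genus $13$, which has no $\mathfrak g^1_7$ and a one-dimensional family of $\mathfrak g^1_8$, and only finitely many of these identify a general pair of points. From now on we work over $\X^\circ$.

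Consider the stack of pairs $(C,A)$ over $\X^\circ$, where $A$ is a pencil of degree $8$ equipped with a trivialization of $\bigwedge^2H^0(A)$. Let $\G$ be the normalization of the closure of the part over smooth curves. It is irreducible, and proper and quasi-finite over $\X^\circ$. We write $\langle\,\cdot\,\rangle$ for push-forward along $\G\to\X^\circ$ or one of its base changes, divided by the degree. This operation preserves effectivity.

Let $A$ also denote the universal line bundle. Put
$$W=\pi_*A,\qquad\xi=\pi_*(A\cdot\omega_\pi),\qquad A_i=p_i^*c_1(A).$$
Then $c_1(W)=0$. The exact sequence $0\to A^{-1}\to\pi^*W\to A\to0$ shows that $A\cdot A=-\pi^*c_2(W)$, so $\pi_*(A\cdot A)=0$.

The next lemma is a special case of Khosla's push-forward formulas \cite{kh}. We deduce it from the class of a Brill--Noether divisor in genus $15$.

\begin{lemma}\label{push}
We have
$$\langle A_1\rangle=\frac{27\lambda-4\dirr+8\,\omega_1}{26},\qquad\langle\xi\rangle=\frac{399\lambda-56\dirr}{13}.$$
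\end{lemma}

\begin{proof}
Let $U\subset\X_{14,2}$ be the locus $p_1\neq p_2$. By \cite{ac}, the classes $\lambda$, $\dirr$ and $\omega_i$ freely generate the rational Picard groups of $\X_{14,1}$ and of $U$. Comparing degrees on a fibre gives $\langle A_i\rangle=\frac{8}{26}\omega_i+\beta$, where $\beta$ is a combination of $\lambda$ and $\dirr$.

The determinant of the evaluation map $W\to p_1^*A\oplus p_2^*A$ has class $A_1+A_2$. It vanishes where $p_1$ and $p_2$ lie in one fibre of the pencil. Over $U$ this zero locus is irreducible: it contains no fibre of the projection to $\G$, and the general pencil has monodromy group $S_8$. Let $Z\subset U$ be its image. Then $\langle A_1+A_2\rangle$ is a positive multiple of $[Z]$.

Now let $\chi:U\to\M_{15}$ be the map gluing $p_1$ to $p_2$. By \cite{hm}, the closure of the $8$-gonal locus in $\M_{15}$ is a divisor whose class is proportional to $27\lambda-4\dirr$ on irreducible curves. Suppose that $\chi(C,p_1,p_2)$ lies in this divisor. Then the glued curve carries a torsion-free sheaf of rank $1$ and degree $8$ with two sections. This sheaf is locally free at the new node, for otherwise it would come from a sheaf of degree $7$ on $C$. It therefore pulls back to a pencil on $C$ identifying $p_1$ and $p_2$. So the pull-back of the $8$-gonal divisor is supported on $Z$.

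Since $\chi^*\lambda=\lambda$ and $\chi^*\dirr=\dirr-\omega_1-\omega_2$, we conclude that $\langle A_1+A_2\rangle$ is proportional to $27\lambda-4\dirr+4(\omega_1+\omega_2)$. The coefficient of $\omega_1$ shows that the factor is $\frac1{13}$. Hence $\beta=(27\lambda-4\dirr)/26$.

Finally, $\X_{14,1}$ is the universal curve minus a locus of codimension $2$. The projection formula and \eqref{grr} give $\langle\xi\rangle=\frac{8}{26}(12\lambda-\dirr)+26\beta$, which is the second formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pencil}]
We work on $\G\times_{\X^\circ}\X_{14,1}$ and put $\mathcal N=\omega_\pi\otimes A^{-1}(-p_1)$. On a fibre, $\mathcal N$ has exactly $6$ sections unless $p_1$ is a base point of $\omega_C\otimes A^{-1}$. There are finitely many base points on every curve, and none on the general curve, which has no $\mathfrak g^2_9$. So outside codimension $2$ the sheaves $\pi_*\mathcal N$ and $\pi_*\mathcal N^2$ are vector bundles of ranks $6$ and $21$, and $R^1\pi_*\mathcal N\cong W^\vee$. By \eqref{grr},
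\begin{align*}
c_1(\pi_*\mathcal N)&=\lambda-\tfrac12\xi-\omega_1+A_1,\\
c_1(\pi_*\mathcal N^2)&=13\lambda-\dirr-3\xi-5\omega_1+4A_1 .
\end{align*}
Lemma \ref{nondeg} shows that the class
$$c_1(\pi_*\mathcal N^2)-7c_1(\pi_*\mathcal N)=6\lambda-\dirr+\tfrac12\xi+2\omega_1-3A_1$$
is effective. By Lemma \ref{push}, applying $\langle\,\cdot\,\rangle$ turns it into $\frac1{13}(237\lambda-35\dirr+14\,\omega_1)$.
\end{proof}

Pulling back to $\X_{14,9}$ and averaging over the nine points, we obtain the effective class
$$\mathfrak D_{14}=237\lambda-35\dirr+\tfrac{14}{9}\,\omega .$$
The equations $11x+237y=13$ and $2x+35y=2$ give $x=\frac{19}{89}$ and $y=\frac{4}{89}$, and
$$\frac{19}{89}\,\mathfrak Q_{14}+\frac{4}{89}\,\mathfrak D_{14}=13\lambda-2\dirr+\frac{797}{801}\,\omega-\frac{95}{89}\,\tau .$$
Here $c=\frac{797}{801}<1$ and $2c+e=\frac{2449}{801}>3$. By Proposition \ref{criterion}, the space $\Cb_{14,9}$ is of general type. This completes the proofs of Theorems \ref{main} and \ref{quot}. \qed

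\end{document}
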